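\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}

\title{The optimal bound in the inverse Furstenberg correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avigad showed that every shift-invariant probability measure $\mu$ on $\{0,1\}^{\NN}$ is approximated to within $\varepsilon$, on all words of length at most $j$, by the frequencies in a cyclic word of length $2^{O(j/\varepsilon)}$. He asked whether this bound can be improved. We determine the optimal bound exactly: for all $j\ge1$ and $0<\varepsilon\le 1/2$ it is $\lfloor (2j-1)/(2\varepsilon)\rfloor+1$. More strongly, for every $n$ there is a single cyclic word of length $n$ in which the number of occurrences of every nonempty word $u$ differs from $n\mu([u])$ by at most $|u|-\frac12$. For arbitrary finite alphabets we obtain the bound $3|u|-1$, independently of the alphabet size. We also construct generic points, computable from $\mu$, whose rate of convergence has the best possible order.
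\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\{0,\dots,k-1\}$ with $k\ge2$, and let $T$ be the left shift on $\Sigma^\NN$. An \emph{invariant measure} is a $T$-invariant Borel probability measure $\mu$ on $\Sigma^\NN$; ergodicity is never assumed. For a finite word $u$, we write $|u|$ for its length and $\mu(u)$ for the measure of the cylinder $[u]$.

For a word $A$ of length $n\ge1$, let $N_A(u)$ be the number of $i\in\{0,\dots,n-1\}$ such that $u$ occurs at position $i$ of $A^\infty=AAA\cdots$. Following Avigad \cite{Av}, call $A$ a \emph{$(j,\varepsilon)$-good approximation} to $\mu$ if
\[
 \left|\frac{N_A(u)}{n}-\mu(u)\right|<\varepsilon\qquad\text{whenever }|u|\le j .
\]
Binary words of length $n$ are the same as subsets of $\{0,\dots,n-1\}$. The existence of good approximations therefore says that every invariant measure on $\{0,1\}^\NN$ arises from the Furstenberg correspondence principle.

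\subsection*{Previous results}
The qualitative fact that periodic measures are dense is classical; see Parthasarathy \cite{Pa}. The main theorem of \cite{Av} (Theorem 3.1 there) makes two quantitative assertions for $k=2$:
\begin{itemize}
\item every invariant measure has a $(j,\varepsilon)$-good approximation of length at most $2^{O(j/\varepsilon)}$;
\item there is a threshold $m(j,\varepsilon)$ such that every invariant measure has one of each length $n\ge m(j,\varepsilon)$.
\end{itemize}
Avigad asks whether the first bound can be improved. I know of no paper that answers this question, but there is related work of several kinds.

The inverse correspondence principle has been developed qualitatively by Fish and Skinner, by Farhangi and Tucker-Drob, and by Rodr\'iguez Mart\'in. It is now known along every F{\o}lner sequence in a countably infinite amenable group; see \cite{RM} and the references there. Madritsch and Mance \cite{MM} give explicit approximations in subshifts with specification. Like Avigad, they concatenate all long blocks with suitable multiplicities, and their estimates require exponential length. For the uniform Bernoulli measure, Nellore and Ward \cite{NW} construct words of every length $n$ with $N_A(u)\in\{\lfloor nk^{-|u|}\rfloor,\lceil nk^{-|u|}\rceil\}$.

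Some improvement of Avigad's bound is routine and should be regarded as folklore. Sampling his blocks at random gives a polynomial bound such as $O(j^2/\varepsilon^3)$. Rounding a circulation on the de Bruijn graph, as Elishco, Meyerovitch and Schwartz do in \cite{EMS}, and then making its support connected gives $2^{O(j)}/\varepsilon$. We use neither argument.

\subsection*{New results}

\begin{theorem}\label{main}
For every invariant measure $\mu$ on $\{0,1\}^\NN$ and every $n\ge1$, there is a binary word $A$ of length $n$ such that
\[
 |N_A(u)-n\mu(u)|\le |u|-\tfrac12\qquad\text{for every nonempty word }u .
\]
\end{theorem}

This gives the exact optimum in both assertions of Avigad's theorem.

\begin{theorem}\label{exact}
Let $j\ge1$ and $0<\varepsilon\le\frac12$, and put
\[
 n^*(j,\varepsilon)=\left\lfloor\frac{2j-1}{2\varepsilon}\right\rfloor+1 .
\]
\begin{enumerate}
\item[(a)] Every invariant measure on $\{0,1\}^\NN$ has a $(j,\varepsilon)$-good approximation of every length $n\ge n^*(j,\varepsilon)$.
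\item[(b)] The measure $\varepsilon\delta_{0^\infty}+(1-\varepsilon)\delta_{1^\infty}$ has no $(j,\varepsilon)$-good approximation of any length $n<n^*(j,\varepsilon)$.
\end{enumerate}
Moreover, for every $n\ge 2j-1$,
\[
 \max_{\mu}\ \min_{|A|=n}\ \max_{|u|\le j}\ |N_A(u)-n\mu(u)|=j-\tfrac12 .
\]
\end{theorem}

\begin{proof}[Proof from Theorem \ref{main}]
For an integer $n$, the condition $n\ge n^*(j,\varepsilon)$ is equivalent to $n\varepsilon>j-\frac12$. This gives (a).

For (b), let $A$ be a good approximation of length $n$. Both $0^j$ and $1^j$ have measure at least $\varepsilon$, so both occur in $A^\infty$. Thus $A$, read cyclically, has at least $j$ zeros and has a maximal run of at least $j$ ones. The word $1^j$ starts neither at a zero nor at any of the last $j-1$ positions of that run. Hence
\[
 (1-2\varepsilon)n<N_A(1^j)\le n-(2j-1),
\]
so $n\varepsilon>j-\frac12$. The last assertion follows from Theorem \ref{main} and from (b) with $\varepsilon=(2j-1)/(2n)$.
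\end{proof}

By coding orbits, as in \cite[Corollary 3.2]{Av}, part (a) applies to any measurable set in any probability-preserving system. For larger alphabets the optimal length still has order $j/\varepsilon$, with absolute constants.

\begin{theorem}\label{alph}
For every finite alphabet $\Sigma$, every invariant measure $\mu$ on $\Sigma^\NN$ and every $n\ge1$, there is $A\in\Sigma^n$ such that
\[
 |N_A(u)-n\mu(u)|<3|u|-1\qquad\text{for every nonempty word }u .
\]
\end{theorem}

Corollary \ref{sft} gives a version for mixing shifts of finite type.

Avigad also proved that a generic point can be computed from $\mu$, with a modulus of convergence independent of $\mu$ \cite[Theorem 4.2]{Av}. The modulus from his proof is at least exponential in $1/\varepsilon$. We replace it by $\lceil 8j^2/\varepsilon^2\rceil$. Write $S_n(\omega,u)=\#\{0\le i<n: T^i\omega\in[u]\}$.

\begin{theorem}\label{generic}
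\leavevmode
\begin{enumerate}
\item[(a)] For every invariant measure $\mu$ on $\{0,1\}^\NN$ there is $\omega\in\{0,1\}^\NN$ such that
\[
 |S_n(\omega,u)-n\mu(u)|<|u|\sqrt{8n}
\]
for all $n\ge1$ and all nonempty $u$. Such an $\omega$ can be computed uniformly from any oracle giving arbitrarily good rational approximations to the numbers $\mu(u)$.
\item[(b)] Let $\mu=\frac12(\delta_{0^\infty}+\delta_{1^\infty})$, let $\omega\in\{0,1\}^\NN$ be arbitrary, and put
\[
 c_j=\limsup_{n\to\infty}\ n^{-1/2}\max_{|u|=j}|S_n(\omega,u)-n\mu(u)| .
\]
If $c_1<c<\infty$, then $c_j\ge (j-1)/(8c)$ for all $j\ge2$.
\end{enumerate}
\end{theorem}

In (b), $c_1=0$ forces $c_2=\infty$, and $c_1<\infty$ forces $c_j$ to grow at least linearly. So neither $\sqrt n$ nor $|u|$ in (a) can be replaced by a function of smaller order.

\subsection*{Method}
When cylinders are laid out in lexicographic order, prepending a letter becomes a monotone $1$-Lipschitz map of an interval. Rounding these maps produces a permutation of $n$ cells, and hence a collection of cyclic words of total length $n$. The rounding errors accumulate only additively. We then join the cyclic words into one, dealing with short overlaps first. For two letters, the places at which we join can be chosen so that rounding and joining \emph{together} cost at most $1$ per letter. This gives the exact constant.

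The encoding of a collection of cyclic words by a piecewise increasing permutation is the one behind the Gessel--Reutenauer bijection \cite{GR} and the Burrows--Wheeler transform \cite{BW}. It has been used to construct de Bruijn words and their generalizations \cite{Hi,FG}. Cycle joining is a classical technique for shift register sequences \cite{Go}, and is also used in \cite{NW}. Lemma \ref{twoway} is an instance of two-way rounding \cite{Kn}. All the facts we need about these constructions are proved below.

\section{Intervals and their rounding}\label{sec:model}

In this section and the next, $k$ is arbitrary. Fix $\mu$ and $n$, and let $\lambda$ be the empty word. Intervals are closed and may be single points, and $|I|$ denotes the length of $I$.

\subsection*{The continuous model}
Order words of equal length lexicographically, and set
\[
 x(u)=n\sum_{|v|=|u|,\ v<u}\mu(v),\qquad I(u)=[x(u),\,x(u)+n\mu(u)] .
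\]
For each $m$, the intervals $I(v)$ with $|v|=m$ tile $I(\lambda)=[0,n]$ in lexicographic order. Also $I(u)=\bigcup_{b\in\Sigma}I(ub)$.

\begin{lemma}\label{branches}
There are nondecreasing $1$-Lipschitz maps $F_a:[0,n]\to[0,n]$, for $a\in\Sigma$, such that $F_a(I(u))=I(au)$ for all words $u$, and
\begin{equation}\label{sumF}
 \sum_{a\in\Sigma}\bigl(F_a(y)-F_a(x)\bigr)=y-x\qquad(x,y\in[0,n]).
\end{equation}
\end{lemma}

\begin{proof}
Fix $m$. Let $F_{a,m}$ be the continuous function with $F_{a,m}(0)=x(a)$ that has slope $\mu(av)/\mu(v)$ on each $I(v)$ with $|v|=m$ and $\mu(v)>0$. Invariance gives $\sum_a\mu(av)=\mu(v)$. So the slopes lie in $[0,1]$ and sum to $1$ over $a$.

The function $F_{a,m}$ increases by $n\mu(av)$ across $I(v)$, including when $\mu(v)=0$. Hence it maps the endpoints of $I(u)$ to those of $I(au)$ when $|u|=m$, and therefore also when $|u|\le m$. By the Arzel\`a--Ascoli theorem, the $F_{a,m}$ converge uniformly for all $a$ along a subsequence of $m$. The limits have the required properties.
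\end{proof}

We measure errors with the norm
\[
 \|(s,t)\|=\max\{|s|,|t|,|s-t|\}=\operatorname{diam}\{0,s,t\}
\]
and the associated metric on intervals,
\[
 d([l,r],[x,y])=\|(l-x,\,r-y)\| .
\]
For intervals $K,I\subseteq[0,n]$ we have
\begin{equation}\label{metric}
 \bigl||K|-|I|\bigr|\le d(K,I),\qquad d(F_a(K),F_a(I))\le d(K,I).
\end{equation}
The first inequality is immediate. The second holds because $F_a(l)-F_a(x)$ lies between $0$ and $l-x$, and likewise for the right endpoints.

\subsection*{The discrete model}
We call $1,\dots,n$ \emph{cells}, and think of cell $i$ as the interval $[i-1,i]$. The cells of an interval $[l,r]$ with integer endpoints are $l+1,\dots,r$. A nonempty set of consecutive cells is a \emph{block}. We identify a block with the corresponding interval, so that its cardinality equals its length.

A \emph{labelling} is a map $L:\{1,\dots,n\}\to\Sigma$. Given one, define for $a\in\Sigma$ and integers $0\le i\le n$
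\begin{equation}\label{defG}
\begin{split}
 G_a(i)&=\#\{h:L(h)<a\}+\#\{h\le i:L(h)=a\},\\
 \eta_a(i)&=G_a(i)-F_a(i).
\end{split}
\end{equation}
The sets $C_a=\{G_a(0)+1,\dots,G_a(n)\}$ partition the cells. The map
\[
 \pi_0(i)=G_{L(i)}(i)
\]
is a permutation that sends the cells labelled $a$ increasingly onto $C_a$. For $K=[l,r]$ with integer endpoints, write $G_a(K)=[G_a(l),G_a(r)]$. Then
\begin{equation}\label{image}
 C_a\cap\pi_0(\{l+1,\dots,r\})\ \text{ is the set of cells of }G_a(K),
\end{equation}
and
\begin{equation}\label{step}
 d(G_a(K),F_a(K))=\|(\eta_a(l),\eta_a(r))\| .
\end{equation}

Now let $\pi$ be any permutation of the cells. The \emph{itinerary} of a cell $i$ is the periodic sequence $a_0a_1a_2\cdots$ defined by $\pi^{-t}(i)\in C_{a_t}$. Let $J_\pi(u)$ be the set of cells whose itinerary begins with $u$. Then $J_\pi(\lambda)$ is the set of all cells, the sets $J_\pi(ub)$ for $b\in\Sigma$ partition $J_\pi(u)$, and
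\begin{equation}\label{recur}
 J_\pi(au)=C_a\cap\pi(J_\pi(u)).
\end{equation}

\section{Joining the cycles}\label{sec:join}

Fix a labelling. We will modify the permutation $\pi_0$, while $L$, the maps $G_a$ and the sets $C_a$ stay fixed.

For a permutation $\pi$ and $m\ge0$, consider the smallest equivalence relation on cells for which each cycle of $\pi$, and each set $J_\pi(u)$ with $|u|=m$, lies in one class. Call its classes the \emph{$m$-classes} of $\pi$. Say that $\pi$ is \emph{$m$-connected} if it has only one $m$-class. Every permutation is $0$-connected.

\medskip
\noindent\textbf{The procedure.}
Stage $m$, for $m=0,1,2,\dots$, turns $\pi_m$ into $\pi_{m+1}$. It treats the words $w$ of length $m$ one at a time. Let $\pi$ be the current permutation when $w$ is reached, and let $D_1,\dots,D_q$ be the nonempty intersections of $J_\pi(w)$ with the $(m+1)$-classes of $\pi$. If $q\le1$, do nothing. Otherwise choose a \emph{pivot} $p_s\in D_s$ for each $s$, and replace $\pi$ by the permutation $\pi'$ given by
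\[
 \pi'(p_s)=\pi(p_{s+1})\quad(\text{indices modulo }q),\qquad \pi'=\pi\ \text{ elsewhere}.
\]
We call this a \emph{switch at $w$}.

\begin{lemma}\label{join}
The following hold for any choice of pivots.
\begin{enumerate}
\item[(a)] A switch at $w$ does not change $J_\pi(u)$ for $|u|\le|w|+1$.
\item[(b)] Just before a switch at $w$, each $D_s$ is a union of sets $J_\pi(wb)$, and each $C_a$ meets at most one of $\pi(D_1),\dots,\pi(D_q)$.
\item[(c)] The sequence $(\pi_m)$ is eventually equal to a fixed permutation $\pi_\infty$. There is a word $A$ of length $n$ with $N_A(u)=|J_{\pi_\infty}(u)|$ for all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on $|u|$; the empty word is trivial. Suppose $|v|\le|w|$ and $J_{\pi'}(v)=J_\pi(v)$. This set either contains $J_\pi(w)$ or is disjoint from it, so it contains all the pivots or none. It therefore has the same image under $\pi$ and $\pi'$. By \eqref{recur}, $J_{\pi'}(av)=J_\pi(av)$.

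(b) Let $m=|w|$. Each $J_\pi(wb)$ lies in one $(m+1)$-class, which gives the first assertion. The set $C_a\cap\pi(J_\pi(w))=J_\pi(aw)$ also lies in one $(m+1)$-class. Since $\pi$ maps each class to itself, the sets $\pi(D_s)$ lie in distinct classes. This gives the second assertion.

(c) The pivots of a switch lie in distinct cycles. The switch merges those cycles into one and leaves the others alone. So there are at most $n-1$ switches in total, and $(\pi_m)$ stabilizes.

By (a), a switch at a word $w$ of length $m$ merges the $(m+1)$-classes meeting $J_\pi(w)$ and leaves the other $(m+1)$-classes alone. Thus each cycle of $\pi_m$, and each set $J_{\pi_m}(w)$ with $|w|=m$, lies in one $(m+1)$-class of $\pi_{m+1}$. It follows that if $\pi_m$ is $m$-connected, then $\pi_{m+1}$ is $(m+1)$-connected. By induction, $\pi_\infty$ is $m$-connected for all large $m$.

There are only finitely many itineraries under $\pi_\infty$. So for large $m$, two itineraries that agree in their first $m$ letters are equal. Cells in the same cycle have itineraries that are shifts of each other. By $m$-connectedness, all itineraries are therefore shifts of one sequence $B^\infty$, where we take $|B|$ to be its least period. The length of each cycle is a multiple of $|B|$, and the $|B|$ shifts of $B^\infty$ occur equally often as itineraries along that cycle. Hence $|B|$ divides $n$, and $A=B^{n/|B|}$ has the required counts.
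\end{proof}

Write $J(u)=J_{\pi_\infty}(u)$. By Lemma \ref{join}(a), the sets $J_\pi(u)$ with $|u|\le m+1$ have their final values from the start of stage $m$ onward. Thus
\begin{equation}\label{final}
 N_A(u)=|J(u)|,\qquad J(au)=C_a\cap\pi_{|u|}(J(u)).
\end{equation}
In particular $J(a)=C_a$ and $|J(au)|\le|J(u)|$.

The sets $J(w)$ with $|w|=m$ are disjoint. So during stage $m$, the values of the permutation on $J(w)$ can be changed only by the switch at $w$.

\section{The exact bound for two letters}

We now prove Theorem \ref{main}. Let $k=2$.

\subsection*{The labelling}
By Lemma \ref{branches}, $F_0(0)=0$ and $F_1(x)=F_0(n)+x-F_0(x)$. The sequence $\lfloor F_0(i)+\frac12\rfloor$, for $0\le i\le n$, starts at $0$ and has increments in $\{0,1\}$. Label cell $i$ by $0$ if the increment from $i-1$ to $i$ is $1$, and by $1$ otherwise. Then
\[
 G_0(i)=\lfloor F_0(i)+\tfrac12\rfloor,\qquad G_1(i)=G_0(n)+i-G_0(i).
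\]
Consequently
\[
 |\eta_0(i)|\le\tfrac12,\qquad \eta_1(i)=\eta_0(n)-\eta_0(i),\qquad \eta_0(0)=\eta_1(n)=0 .
\]
For each $a$, the set of values of $\eta_a$ thus contains $0$ and has diameter at most $1$. By \eqref{step},
\begin{equation}\label{one}
 d(G_a(K),F_a(K))\le1\qquad\text{for every block }K,
\end{equation}
and for the full block we have the better estimate
\begin{equation}\label{half}
 d(G_a([0,n]),I(a))=|\eta_0(n)|\le\tfrac12 .
\end{equation}

\subsection*{The pivots}
Call a block $K=[l,r]$ \emph{pure with label $c$} if it has at least two cells and all its cells have label $c$. Its first cell is a \emph{good end} if $\eta_c(l)\le0$. Its last cell is a \emph{good end} if $\eta_c(r)\ge0$. The next lemma says that a good end can be discarded without weakening \eqref{one}.

\begin{lemma}\label{trim}
Every pure block $K$ has a good end. If $p$ is a good end of $K$ and $c$ is the label of $K$, then:
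\begin{enumerate}
\item[(a)] $p$ is a good end of every block $K'\subseteq K$ with $p\in K'$ and $|K'|\ge2$;
\item[(b)] $\pi_0(K\setminus\{p\})$ is a block, and $d\bigl(\pi_0(K\setminus\{p\}),F_c(K)\bigr)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=[l,r]$, $s=\eta_c(l)$ and $t=\eta_c(r)$. Purity gives $G_c(r)-G_c(l)=r-l$, while $F_c(r)-F_c(l)\le r-l$. So $s\le t$. Together with \eqref{one}, this gives
\[
 |s|\le1,\qquad |t|\le1,\qquad 0\le t-s\le1 .
\]
In particular $s\le0$ or $t\ge0$, so a good end exists.

Part (a) holds because $K'$ has the same label as $K$ and shares the relevant endpoint with it.

For (b), note that $\pi_0$ translates $K$ onto $G_c(K)$. If $p$ is the first cell, then $-1\le s\le0$, and the distance in question is $\|(s+1,t)\|\le1$. If $p$ is the last cell, then $0\le t\le1$, and the distance is $\|(s,t-1)\|\le1$.
\end{proof}

By Lemma \ref{join}(b), a switch at $w$ has $q=2$, and its two sets $D_s$ are $J(w0)$ and $J(w1)$. The permutation $\pi_{|w|}$ maps one of them into $C_0$ and the other into $C_1$. The switch exchanges the images of the two pivots. We run the procedure with the following rule.

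\medskip
\noindent\textbf{Pivot rule.} \emph{If $J(wb)$ is a pure block, choose one of its good ends as its pivot. Otherwise choose any of its cells.}
\medskip

The rule is legitimate because $J(wb)$ is already determined at the start of stage $|w|$.

\begin{lemma}\label{structure}
If $|J(u)|\ge2$, then $J(u)$ is a block and $u$ is of one of the following two types.
\begin{itemize}
\item \emph{Untouched:} $\pi_{|u|}=\pi_0$ on $J(u)$.
\item \emph{Trimmed:} $J(u)$ is pure with some label $c$, and it has a good end $p$ such that $\pi_{|u|}=\pi_0$ on $J(u)\setminus\{p\}$ and $\pi_{|u|}(p)\in C_{1-c}$.
\end{itemize}
\end{lemma}

Before the proof we record a consequence. Suppose $|J(u)|\ge 2$ and the conclusion of the lemma holds for $u$. By \eqref{image} and \eqref{final}, each letter $a$ falls under one of three cases.
\begin{enumerate}
\item[(I)] $u$ is untouched. Then $J(au)$ is the set of cells of $G_a(J(u))$.
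\item[(II)] $u$ is trimmed and $a=c$. Then $J(au)$ is the block $\pi_0(J(u)\setminus\{p\})$.
\item[(III)] $u$ is trimmed and $a\ne c$. Then $|J(au)|=1$, and the interval $G_a(J(u))$ has length $0$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{structure}]
Use induction on $|u|$. The set $J(\lambda)$ is a block, and $\lambda$ is untouched. Let $u$ be nonempty with $|J(u)|\ge2$, and write $u=av=wb$ with $a,b$ letters. Both $J(v)$ and $J(w)$ have at least two cells, so the induction hypothesis applies to $v$ and $w$.

Apply the three cases to $v$ and $a$. Case (III) is excluded because $|J(u)|\ge2$. In the other two cases $J(u)$ is a block.

To determine the type of $u$, we use $J(u)\subseteq J(w)$. Suppose first that there is no switch at $w$. Then $\pi_{|u|}=\pi_{|w|}$ on $J(u)$. If $w$ is trimmed and its exceptional cell $p$ lies in $J(u)$, then $u$ is trimmed, by Lemma \ref{trim}(a). Otherwise $u$ is untouched.

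Now suppose that there is a switch at $w$. Then $\pi_{|w|}$ maps $J(u)$ into a single set $C_c$. If $w$ is trimmed, its exceptional cell cannot lie in $J(u)$: that cell and any other cell of $J(u)$ would be mapped into different members of $\{C_0,C_1\}$. So, whatever the type of $w$, we have $\pi_{|w|}=\pi_0$ on $J(u)$. It follows that $J(u)$ is pure with label $c$, and so its pivot is a good end. The switch gives this pivot an image in $C_{1-c}$ and changes no other value on $J(u)$. Thus $u$ is trimmed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be the word from Lemma \ref{join}(c). We prove the following two statements together, by induction on $|u|\ge1$:
\begin{align}
 \bigl||J(u)|-n\mu(u)\bigr|&\le|u|-\tfrac12, \label{P}\\
 d(J(u),I(u))&\le|u|-\tfrac12\qquad\text{if }|J(u)|\ge2. \label{Q}
\end{align}
By \eqref{final}, the first of these is the theorem.

For a letter $a$, the set $J(a)=C_a$ consists of the cells of $G_a([0,n])$. So both statements follow from \eqref{half} and \eqref{metric}. Assume both for a nonempty word $u$, and let $a$ be a letter. Put
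\[
 \beta=|au|-\tfrac12=|u|+\tfrac12>1 .
\]

Suppose $|J(u)|\le1$. Then $|J(au)|\le1$, so \eqref{Q} is vacuous for $au$. By invariance and \eqref{P},
\[
 n\mu(au)\le n\mu(u)\le 1+|u|-\tfrac12=\beta .
\]
Both $|J(au)|$ and $n\mu(au)$ lie in $[0,\beta]$, which gives \eqref{P} for $au$.

Suppose $|J(u)|\ge2$. Let $H=G_a(J(u))$ in cases (I) and (III), and let $H=\pi_0(J(u)\setminus\{p\})$ in case (II). By \eqref{one} or Lemma \ref{trim}(b), we have $d(H,F_a(J(u)))\le1$. Since $I(au)=F_a(I(u))$, it follows from \eqref{metric} and \eqref{Q} that
\[
 d(H,I(au))\le 1+d\bigl(F_a(J(u)),F_a(I(u))\bigr)\le 1+d(J(u),I(u))\le\beta .
\]
In cases (I) and (II), $J(au)$ is the set of cells of $H$, so both \eqref{P} and \eqref{Q} hold for $au$. In case (III), $|H|=0$, so $n\mu(au)\le\beta$, while $|J(au)|=1$. Then \eqref{Q} is vacuous, and \eqref{P} holds because both numbers again lie in $[0,\beta]$.
\end{proof}

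\section{Arbitrary alphabets}

\begin{lemma}\label{twoway}
For every $k$ there is a labelling with $|\eta_a(i)|<1$ for all $a$ and $i$.
\end{lemma}

\begin{proof}
The intervals $E_{a,i}=F_a([i-1,i])$, for $a\in\Sigma$ and $1\le i\le n$, tile $[0,n]$ in the lexicographic order of the pairs $(a,i)$. By this and \eqref{sumF}, the $n\times n$ matrix
\[
 M_{ih}=\sum_{a}\operatorname{length}\bigl(E_{a,i}\cap[h-1,h]\bigr)
\]
is doubly stochastic. By Birkhoff's theorem it is a convex combination of permutation matrices. So there is a permutation $\rho$ with $M_{i,\rho(i)}>0$ for all $i$. Choose $L(i)$ so that $E_{L(i),i}$ overlaps the cell $\rho(i)$ in positive length. Call these $n$ tiles \emph{selected}; they are matched bijectively with the cells.

Let $x=F_a(i)$. No tile has $x$ in its interior, and by \eqref{defG}, $G_a(i)$ is the number of selected tiles contained in $[0,x]$. Each such tile is matched to a cell $h\le\lceil x\rceil$. Conversely, each cell $h\le\lfloor x\rfloor$ is matched to such a tile. Hence $\lfloor x\rfloor\le G_a(i)\le\lceil x\rceil$.
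\end{proof}

\begin{proof}[Proof of Theorem \ref{alph}]
Use the labelling from Lemma \ref{twoway}, and write $J_0=J_{\pi_0}$. Define intervals by $K(\lambda)=[0,n]$ and $K(au)=G_a(K(u))$. By \eqref{image} and \eqref{recur}, $J_0(u)$ is the set of cells of $K(u)$. By \eqref{step} and \eqref{metric},
\[
 d(K(au),I(au))<2+d(K(u),I(u)).
\]
So for nonempty $u$,
\begin{equation}\label{rounderr}
 \bigl||J_0(u)|-n\mu(u)\bigr|<2|u| .
\end{equation}

Run the procedure of Section \ref{sec:join}. Call a cell \emph{used} once it has been a pivot. If $D_s$ contains a used cell, choose a used cell as its pivot; otherwise choose any cell of $D_s$.

We claim that at the start of stage $m$, each $J(w)$ with $|w|=m$ contains at most one used cell. This is clear for $m=0$. Assume it for $m$, and consider a nonempty set $J(wb)$ with $|w|=m$. If there is no switch at $w$, then no new cell of $J(w)$ is used in stage $m$. If there is a switch, then $J(wb)$ lies in one $D_s$, and by our rule $D_s$ contains exactly one used cell afterwards. This proves the claim.

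Consequently $\pi_{|u|}$ and $\pi_0$ agree on all but at most one cell of $J(u)$. By \eqref{recur} and \eqref{final},
\begin{align*}
 |J(au)\setminus J_0(au)|&\le|J(u)\setminus J_0(u)|+1,\\
 |J_0(au)\setminus J(au)|&\le|J_0(u)\setminus J(u)|+1 .
\end{align*}
Since $J(a)=J_0(a)=C_a$, both $J(u)\setminus J_0(u)$ and $J_0(u)\setminus J(u)$ have at most $|u|-1$ elements when $u$ is nonempty. Hence $\bigl||J(u)|-|J_0(u)|\bigr|\le|u|-1$. Combining this with \eqref{rounderr} and \eqref{final} proves the theorem.
\end{proof}

\begin{corollary}\label{sft}
Let $P$ be a $k\times k$ zero-one matrix such that $P^g$ has positive entries, where $g\ge1$. Let $X=\{\omega\in\Sigma^\NN: P_{\omega_i\omega_{i+1}}=1\text{ for all }i\}$. For every invariant measure $\mu$ supported on $X$ and every $n>4k^2g$, there is a word $A$ of length $n$ with $A^\infty\in X$ and
\[
 |N_A(u)-n\mu(u)|\le(3+4k^2g)\,|u|\qquad\text{for all }u .
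\]
\end{corollary}

\begin{proof}
Start with the word from Theorem \ref{alph}. Each forbidden two-letter word has measure zero, so it occurs at most four times. For each cyclic position $i$ at which one starts, erase the letters at positions $i+1,\dots,i+g$ modulo $n$. At most $4k^2g<n$ letters are erased, and no forbidden pair of adjacent letters remains.

Every maximal erased arc has length at least $g$, and $P^h$ has positive entries for all $h\ge g$. So each arc can be refilled to form an allowed path between its neighbouring letters. Finally, changing one letter changes $N_A(u)$ by at most $|u|$.
\end{proof}

\section{Generic points}

\begin{proof}[Proof of Theorem \ref{generic}]
(a) By Theorem \ref{main}, for each $m\ge1$ there is a word $A_m$ of length $m$ such that
\[
 |N_{A_m}(u)-m\mu(u)|<|u|\qquad\text{for all nonempty }u .
\]
For $|u|>m$ this inequality is automatic. The requirement is therefore a finite list of strict inequalities. We can compute such a word from the oracle by testing all $2^m$ candidates with increasing precision until one is verified.

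Let $\omega=A_1A_2A_3\cdots$. Given $n\ge1$, write $n=M(M+1)/2+r$ with $0\le r\le M$. Then $M<\sqrt{2n}$. The number of occurrences of $u$ in $\omega$ that start in the segment $A_m$ differs from $N_{A_m}(u)$ by at most $|u|-1$, since only the last $|u|-1$ starting positions can be affected. The final $r$ positions contribute an error of at most $r$. Therefore
\[
 |S_n(\omega,u)-n\mu(u)|\le M(2|u|-1)+r\le2M|u|<|u|\sqrt{8n}.
\]

(b) Since $c>c_1$, there is a constant $b\ge0$ such that
\[
 |S_m(\omega,0)-m/2|\le c\sqrt m+b\qquad\text{for all }m\ge0 .
\]
Across a run of $r$ equal letters, the quantity $S_m(\omega,0)-m/2$ changes by $\pm r/2$. So every run within the first $n$ letters has length at most $R=4(c\sqrt n+b)$.

Take $n$ large enough that $R\ge j-1$, and split the first $n$ letters into maximal runs. Consider any run but the last, and let $r$ be its length. Neither $0^j$ nor $1^j$ starts at any of its last $\min(r,j-1)$ positions, and $\min(r,j-1)\ge r(j-1)/R$. These runs have total length at least $n-R$. Hence
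\[
 \Bigl(\frac n2-S_n(\omega,0^j)\Bigr)+\Bigl(\frac n2-S_n(\omega,1^j)\Bigr)\ge\frac{(j-1)(n-R)}{R}.
\]
Since $\mu(0^j)=\mu(1^j)=\frac12$, dividing by $\sqrt n$ and letting $n\to\infty$ gives $2c_j\ge(j-1)/(4c)$.
\end{proof}

\end{document}
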